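\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\title{Variance renormalisation from an energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dareiotis and Gerencs\'er: if $\xi_\eps$ is a
space-time white noise smoothed in space at scale $\eps$, then the It\^o solutions of
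\[
 \partial_t u^\eps=\Delta u^\eps+\eps^{3/4}g(u^\eps)\nabla\xi_\eps
\]
have a limit in law, which solves $\partial_tu=\Delta u+c\,g'g(u)\xi$ with
$c=1/(8\pi^{1/4})$. The quadratic variation in the martingale problem for $u^\eps$ is, to
leading order, a weighted Dirichlet energy of the mollified solution. A single application
of It\^o's formula evaluates this energy, and gives both the new nonlinearity and the
constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The multiplicative stochastic heat equation
\begin{equation}\label{eq:intro}
 \partial_tu=\Delta u+g(u)(-\Delta)^{\gamma/2}\xi,
\end{equation}
with $\xi$ a space-time white noise in one space dimension, can be solved by It\^o calculus
for $\gamma<1/4$, see \cite{HHLNT}. At $\gamma=1/4$ the variance of the second-order term of
the Picard iteration becomes infinite. One may still hope for a limit beyond this threshold
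if the noise is mollified and its strength is sent to zero at the right speed.

Hairer \cite{H25} proved such a result for the KPZ equation driven by
$\eps^{3/4}\nabla\xi_\eps$, using regularity structures. Through the Cole--Hopf transform
this corresponds to $\gamma=1$ and $g(u)=u$. Parekh \cite{Parekh} gave a more elementary
treatment of this linear case, based on moments. For related limits see \cite{GT,GH}.
Nonlinear $g$ was treated by Dareiotis and Gerencs\'er \cite[Theorem~1.1]{DG}, and the
purpose of this paper is to give a simpler proof of their theorem.

To state it, let $(P_t)_{t\ge0}$ be the heat semigroup on $\T=\R/\Z$ and let
$\xi_\eps=P_{\eps^2}\xi$, where the semigroup acts in space.

\begin{theorem}\label{thm:main}
Let $\psi\in C^{1/4}(\T)$, and let $g\in C^2(\R)$ with $g'$ and $g''$ bounded. Let $u^\eps$
and $u$ be the It\^o solutions on $[0,1]\times\T$ of
\begin{align}
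 \partial_tu^\eps&=\Delta u^\eps+\eps^{3/4}g(u^\eps)\nabla\xi_\eps,
   & u^\eps_0&=\psi,\label{eq:eps}\\
 \partial_tu&=\Delta u+c\,g'g(u)\,\xi,
   & u_0&=\psi,\label{eq:limit}
\end{align}
where $c=1/(8\pi^{1/4})$. Then $u^\eps\to u$ in law in $C([0,1]\times\T)$ as $\eps\to0$.
\end{theorem}

The proof in \cite{DG} constructs the noise of the limiting equation from iterated integrals
of $\xi$. It then expands the stochastic integral in \eqref{eq:eps} into six terms, shows that
one converges, estimates the other five, and concludes with the stochastic sewing lemma.

Here these steps are replaced by the computation of one quadratic variation. Tested against
$\phi$, the noise term of \eqref{eq:eps} is a martingale. By Taylor's formula its quadratic
variation is close to
\[
 \eps^{3/2}\int_0^t\int_\T\phi^2\,g'(v)^2\,|\nabla v|^2\,dx\,dr,
 \qquad v=P_{\eps^2}u^\eps .
\]
This is the dissipation term in It\^o's formula for $\eps^{3/2}\int_\T\phi^2F(v)\,dx$, where
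$F''=(g')^2$. The only other term of that formula which survives as $\eps\to0$ is the It\^o
correction. The two must therefore cancel, and the It\^o correction is explicit.

\begin{remark}
The a priori estimate of Section~\ref{sec:apriori}, including the choice of norm and the
splitting \eqref{eq:split}, is due to \cite[Section~2.1]{DG}. We reprove it, with a Fourier
computation that shortens the argument. The use of a martingale problem to identify a
stochastic heat equation is classical, see \cite{KS,BG}. So is the use of It\^o's formula for
a small corrector to average out a fast variable, see \cite{PSV}. For additive white noise,
the compensation between the squared gradient of the mollified solution and the It\^o
correction appears in Zambotti's It\^o formula \cite{Z}. Our contribution is the observation
that this compensation identifies the limit in Theorem~\ref{thm:main}.
\end{remark}

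\begin{remark}
The statement in \cite{DG} also assumes that $g'''$ is bounded, which we do not need. On the
other hand, the proof in \cite{DG} describes the limiting noise as a limit of elements of the
second Wiener chaos of $\xi$. That description is not part of the theorem, and our argument
does not provide it.
\end{remark}

After fixing notation in Section~\ref{sec:notation}, we prove the a priori estimate and
tightness in Section~\ref{sec:apriori}. Section~\ref{sec:limit} computes the quadratic
variation and deduces the theorem. The appendix recalls why the limiting martingale problem
determines the law of $u$.

\subsection{Setup and notation}\label{sec:notation}

The hypotheses of Theorem~\ref{thm:main} are in force throughout, $\eps\in(0,1]$, and
$\sigma:=c\,g'g$. The noise $\xi$ is white with respect to a given filtration. We write $|x|$
for the distance from $x\in\T$ to $0$, $(\cdot,\cdot)$ for the inner product of $L_2(\T)$,
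and $L_p$ for $L_p(\Omega)$. For a random function $f$ on $\T$ put
\[
 \|f\|_{\cC^0_p}=\sup_x\|f(x)\|_{L_p},\qquad
 [f]_{\cC^{1/4}_p}=\sup_{x\ne y}\frac{\|f(x)-f(y)\|_{L_p}}{|x-y|^{1/4}} .
\]
The constants implicit in $\lesssim$ may depend on the moment exponent $p$, on $g$ and
$\psi$, and on the test function $\phi$ when there is one. They depend on nothing else.

The heat kernel $p_t(x)=(4\pi t)^{-1/2}\sum_{m\in\Z}e^{-(x-m)^2/(4t)}$ satisfies
\begin{equation}\label{eq:heat}
 \sup_xp_t(x)\lesssim t^{-1/2},\qquad
 \int_\T|x|^\beta|\nabla^jp_t(x)|\,dx\lesssim t^{(\beta-j)/2}
\end{equation}
for $t\in(0,1]$, $\beta\in[0,1]$ and $j\in\{0,1\}$. Define the operator
\[
 D:=\eps^{3/4}\nabla P_{\eps^2}.
\]
Its Fourier multiplier has modulus
\begin{equation}\label{eq:symbol}
 2\pi\eps^{3/4}|n|\,e^{-4\pi^2\eps^2n^2}\lesssim\min\big(|n|^{1/4},\eps^{-1/4}\big),
 \qquad n\in\Z .
\end{equation}
For a predictable field $f$, the It\^o integral against $\eps^{3/4}\nabla\xi_\eps$ over
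$[s,t]\times\T$ is
\[
 K_{s,t}[f]:=-\int_s^t\int_\T Df_r(z)\,\xi(dz,dr).
\]
Its quadratic variation is $\int_s^t\|Df_r\|_{L_2(\T)}^2\,dr$. The stochastic convolution is
\[
 J_{s,t}[f](x):=K_{s,t}\big[(r,y)\mapsto p_{t-r}(x-y)f_r(y)\big].
\]

\begin{definition}\label{def:solution}
An It\^o solution of \eqref{eq:eps} or \eqref{eq:limit} is a continuous adapted random field,
with second moments bounded on $[0,1]\times\T$, which satisfies, respectively,
\[
 u^\eps_t=P_t\psi+J_{0,t}[g(u^\eps)],\qquad
 u_t(x)=P_t\psi(x)+\int_0^t\int_\T p_{t-r}(x-y)\sigma(u_r(y))\,\xi(dy,dr).
\]
\end{definition}

For $\phi\in C^\infty(\T)$ and $w\in C([0,1]\times\T)$ set
\begin{equation}\label{eq:MQ}
 M^\phi_t(w)=(w_t-\psi,\phi)-\int_0^t(w_r,\Delta\phi)\,dr,\qquad
 Q^\phi_t(w)=\int_0^t\|\phi\,\sigma(w_r)\|_{L_2(\T)}^2\,dr .
\end{equation}

\begin{remark}\label{rem:standard}
As in \cite{DG}, we use the following textbook facts, see \cite{Walsh,DPZ,DSS}.
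\begin{itemize}
\item[(a)] Both equations have a pathwise unique solution, and uniqueness in law holds for
\eqref{eq:limit}. For fixed $\eps$ and $p<\infty$ one has
$\sup_t\|u^\eps_t\|_{\cC^0_p}<\infty$.
\item[(b)] In the class of fields of Definition~\ref{def:solution}, the two mild formulations
are equivalent, respectively, to the weak formulations
\begin{equation}\label{eq:weak}
 M^\phi_t(u^\eps)=K_{0,t}[\phi\,g(u^\eps)],\qquad
 M^\phi_t(u)=\int_0^t\int_\T\phi\,\sigma(u_r)\,\xi(dx,dr),
 \qquad\phi\in C^\infty(\T).
\end{equation}
\end{itemize}
The usual white noise theory applies to \eqref{eq:eps} because $g$ is Lipschitz and, for
fixed $\eps$, the operator $D$ is bounded on $L_2(\T)$. It applies to \eqref{eq:limit} after
truncation, because $\sigma$ is locally Lipschitz and grows at most linearly. No uniformity
in $\eps$ is asserted here.
\end{remark}

\section{A priori estimates}\label{sec:apriori}

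\subsection{Estimate for the solutions}

The only uniform information on $u^\eps$ that we need is the following.

\begin{theorem}\label{thm:apriori}
For every $p\in[2,\infty)$, uniformly in $\eps\in(0,1]$ and $t\in[0,1]$,
\[
 \|u^\eps_t\|_{\cC^0_p}+[u^\eps_t]_{\cC^{1/4}_p}\lesssim1 .
\]
\end{theorem}

It follows from a bound on the stochastic convolution with an exponential weight in time.

\begin{lemma}\label{lem:J}
Let $p\in[2,\infty)$, $\lambda\ge1$ and $0\le s\le t\le1$. Let $f$ be a predictable field
with
\[
 \|f_r\|_{\cC^0_p}\le Ae^{\lambda(r-s)},\qquad
 [f_r]_{\cC^{1/4}_p}\le Be^{\lambda(r-s)},\qquad r\in[s,t].
\]
Then
\begin{align}
 \|J_{s,t}[f]\|_{\cC^0_p}&\lesssim e^{\lambda(t-s)}\lambda^{-1/8}(A+B),\label{eq:J0}\\
 \big[J_{s,t}[f]\big]_{\cC^{1/4}_p}&\lesssim e^{\lambda(t-s)}\big(A+\lambda^{-1/8}B\big).
 \label{eq:J1}
\end{align}
If only the first bound on $f$ is assumed, these estimates hold with $B=\eps^{-1/4}A$.
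\end{lemma}

\begin{proof}
For a deterministic function $k\in L_2(\T)$ we have
\begin{equation}\label{eq:split}
 D(kf_r)(z)=f_r(z)Dk(z)
 +\eps^{3/4}\int_\T\nabla p_{\eps^2}(z-y)\,k(y)\big(f_r(y)-f_r(z)\big)\,dy .
\end{equation}
Hence
\[
 \|D(kf_r)(z)\|_{L_p}\le e^{\lambda(r-s)}\big(A|Dk(z)|+B(\rho*|k|)(z)\big),
 \qquad\rho(y)=\eps^{3/4}|y|^{1/4}|\nabla p_{\eps^2}(y)|.
\]
If only the first bound on $f$ is assumed, the same holds with $B=\eps^{-1/4}A$ and
$\rho=2\eps|\nabla p_{\eps^2}|$. In both cases $\|\rho\|_{L_1(\T)}\lesssim1$ by
\eqref{eq:heat}.

Let $\mu$ be $\delta_x$ or $\delta_x-\delta_{x'}$, and put $k_r=P_{t-r}\mu$. Then
$K_{s,t}[kf]$ is $J_{s,t}[f](x)$ or $J_{s,t}[f](x)-J_{s,t}[f](x')$. We apply in turn the
Burkholder--Davis--Gundy (BDG) and Minkowski inequalities, Young's convolution inequality,
and Parseval's identity together with \eqref{eq:symbol} and
$\hat k_r(n)=e^{-4\pi^2n^2(t-r)}\hat\mu(n)$:
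\begin{align}
 \|K_{s,t}[kf]\|_{L_p}^2
 &\lesssim\int_s^t\int_\T\|D(k_rf_r)(z)\|_{L_p}^2\,dz\,dr\notag\\
 &\lesssim\int_s^te^{2\lambda(r-s)}
   \big(A^2\|Dk_r\|_{L_2(\T)}^2+B^2\|k_r\|_{L_2(\T)}^2\big)\,dr\notag\\
 &\lesssim e^{2\lambda(t-s)}\sum_{n\in\Z}|\hat\mu(n)|^2\,
   \frac{A^2|n|^{1/2}+B^2}{\lambda+n^2}.\label{eq:fourier}
\end{align}
Splitting at $|n|=\sqrt\theta$ shows that
\begin{equation}\label{eq:sum}
 \sum_{n\in\Z}\frac{1+|n|^{1/2}}{\theta+n^2}\lesssim\theta^{-1/4},\qquad\theta\ge1 .
\end{equation}
For $\mu=\delta_x$ we have $|\hat\mu|=1$, and \eqref{eq:J0} follows. For
$\mu=\delta_x-\delta_{x'}$ and $h=|x-x'|>0$ we have $|\hat\mu(n)|^2\lesssim\min(1,h^2n^2)$.
This minimum is at most $2n^2/(h^{-2}+n^2)$, and also at most $|hn|^{1/2}$. Up to a constant,
the sum in \eqref{eq:fourier} is therefore bounded by
\[
 A^2\sum_{n\in\Z}\frac{|n|^{1/2}}{h^{-2}+n^2}
 +B^2h^{1/2}\sum_{n\in\Z}\frac{|n|^{1/2}}{\lambda+n^2}
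 \overset{\eqref{eq:sum}}{\lesssim}h^{1/2}\big(A^2+\lambda^{-1/4}B^2\big).
\]
This proves \eqref{eq:J1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
For $\lambda\ge1$ let
\[
 A=\sup_{t\in[0,1]}e^{-\lambda t}\big(1+\|u^\eps_t\|_{\cC^0_p}\big),\qquad
 B=\sup_{t\in[0,1]}e^{-\lambda t}[u^\eps_t]_{\cC^{1/4}_p}.
\]
Recall that $u^\eps_t=P_t\psi+J_{0,t}[g(u^\eps)]$, that $P_t$ is a contraction on
$C^{1/4}(\T)$, and that $g$ is Lipschitz. We have $A<\infty$ by
Remark~\ref{rem:standard}(a), and hence $B<\infty$ by the last assertion of
Lemma~\ref{lem:J}. Now \eqref{eq:J0} and \eqref{eq:J1} give
\[
 A\lesssim1+\lambda^{-1/8}(A+B),\qquad B\lesssim1+A+\lambda^{-1/8}B .
\]
Inserting the first bound into the second, we get $A+B\lesssim1+\lambda^{-1/8}(A+B)$. The
constant depends on neither $\eps$ nor $\lambda$. A large $\lambda$, chosen independently of
$\eps$, thus yields $A+B\lesssim1$.
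\end{proof}

\subsection{Tightness}

\begin{corollary}\label{cor:tight}
The laws of $(u^\eps)_{\eps\in(0,1]}$ are tight on $C([0,1]\times\T)$, and every moment of
$\sup_{t,x}|u^\eps_t(x)|$ is bounded uniformly in $\eps$.
\end{corollary}

\begin{proof}
For $s<t$ write $u^\eps_t-u^\eps_s=(P_{t-s}u^\eps_s-u^\eps_s)+J_{s,t}[g(u^\eps)]$. By
Theorem~\ref{thm:apriori}, both terms have $\cC^0_p$ norm $\lesssim(t-s)^{1/8}$: use
\eqref{eq:heat} for the first, and \eqref{eq:J0} with $\lambda=1/(t-s)$ for the second. Thus
\[
 \|u^\eps_t(x)-u^\eps_s(y)\|_{L_p}\lesssim|t-s|^{1/8}+|x-y|^{1/4}
\]
for all $p<\infty$. Since $u^\eps_0=\psi$, Kolmogorov's criterion gives both claims.
\end{proof}

\section{Identification of the limit}\label{sec:limit}

Fix $\phi\in C^\infty(\T)$. For random variables depending on $\eps$, and possibly on
$(t,x)$, we write $X=O(\eps^a)$ if $\|X\|_{L_p}\lesssim\eps^a$ for every $p\in[2,\infty)$,
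uniformly in $(t,x)$. By H\"older's inequality the exponents add under multiplication. By
Minkowski's inequality such bounds survive integration in $t$ and $x$.

\subsection{Sketch of the strategy}

By \eqref{eq:weak}, $M^\phi(u^\eps)$ is a square integrable martingale with quadratic
variation
\begin{equation}\label{eq:bracket}
 \langle M^\phi(u^\eps)\rangle_t=\int_0^t\|D(\phi\,g(u^\eps_r))\|_{L_2(\T)}^2\,dr .
\end{equation}
We want to compare this with $Q^\phi_t(u^\eps)$. Define
\[
 v_t=P_{\eps^2}u^\eps_t,\qquad
 q_t(x)=\big\|D\big(p_{\eps^2}(x-\cdot)\,g(u^\eps_t)\big)\big\|_{L_2(\T)}^2 .
\]
The field $v$ is smooth in space, and $Du^\eps=\eps^{3/4}\nabla v$. Taking
$p_{\eps^2}(x-\cdot)$ as the test function in \eqref{eq:weak} shows that, for each $x$,
\begin{equation}\label{eq:v}
 dv_t(x)=\Delta v_t(x)\,dt+dm_t(x),\qquad d\langle m(x)\rangle_t=q_t(x)\,dt,
\end{equation}
with a continuous martingale $m(x)$. We shall make the three replacements
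\[
 |D(\phi\,g(u^\eps))|^2
 \ \leadsto\ \phi^2g'(v)^2|Du^\eps|^2
 \ \leadsto\ \phi^2g'(v)^2\,\tfrac12\eps^{3/2}q
 \ \leadsto\ \phi^2\sigma(u^\eps)^2 .
\]
The first and the last are valid pointwise, since $u^\eps$ varies little over distances of
order $\eps$. The middle one is the energy balance, and holds after integration in space
and time.

\subsection{Freezing the coefficients}

Theorem~\ref{thm:apriori} and \eqref{eq:heat} give $u^\eps=O(1)$, $v=O(1)$ and
\begin{equation}\label{eq:uv}
 \|u^\eps_t(y)-v_t(x)\|_{L_p}\lesssim|x-y|^{1/4}+\eps^{1/4}.
\end{equation}
In the next two lemmata the time variable is fixed and omitted.

\begin{lemma}\label{lem:chain}
We have $Du^\eps=O(1)$ and $D(\phi\,g(u^\eps))=\phi\,g'(v)Du^\eps+O(\eps^{1/4})$.
\end{lemma}

\begin{proof}
Since $\nabla p_{\eps^2}$ has integral zero,
\begin{align*}
 Du^\eps(x)&=\eps^{3/4}\int_\T\nabla p_{\eps^2}(x-y)\big(u^\eps(y)-v(x)\big)\,dy,\\
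 \big(D(\phi\,g(u^\eps))-\phi\,g'(v)Du^\eps\big)(x)
 &=\eps^{3/4}\int_\T\nabla p_{\eps^2}(x-y)R(x,y)\,dy,
\end{align*}
where
\begin{align*}
 R(x,y)&=\big(\phi(y)-\phi(x)\big)g(u^\eps(y))\\
 &\qquad+\phi(x)\Big(g(u^\eps(y))-g(v(x))-g'(v(x))\big(u^\eps(y)-v(x)\big)\Big).
\end{align*}
The first claim follows from \eqref{eq:uv} and \eqref{eq:heat}. As $g''$ is bounded, Taylor's
formula and \eqref{eq:uv}, with $2p$ in place of $p$, give
$\|R(x,y)\|_{L_p}\lesssim|x-y|^{1/2}+\eps^{1/2}$. By \eqref{eq:heat}, the second expression
is therefore $O(\eps^{3/4}\eps^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:q}
We have $\frac12\eps^{3/2}q=c^2g(u^\eps)^2+O(\eps^{1/4})$.
\end{lemma}

\begin{proof}
Fix $x$ and put $k=\eps^{3/4}p_{\eps^2}(x-\cdot)$, so that
$\eps^{3/2}q(x)=\|D(k\,g(u^\eps))\|_{L_2(\T)}^2$. Write
\[
 D(k\,g(u^\eps))=g(u^\eps(x))\,Dk+S,\qquad
 S=D\Big(k\,\big(g(u^\eps)-g(u^\eps(x))\big)\Big).
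\]
By \eqref{eq:symbol}, the norm of $D$ on $L_2(\T)$ is $\lesssim\eps^{-1/4}$. Hence
Minkowski's inequality, Theorem~\ref{thm:apriori} and \eqref{eq:heat} give
\[
 \big\|\,\|S\|_{L_2(\T)}\big\|_{L_p}^2
 \lesssim\eps^{-1/2}\int_\T k(y)^2|x-y|^{1/2}\,dy
 =\eps\int_\T p_{\eps^2}(y)^2|y|^{1/2}\,dy\lesssim\eps^{1/2}.
\]
By the semigroup property and the formula for the heat kernel,
\begin{align*}
 \|Dk\|_{L_2(\T)}^2&=\eps^3\|\nabla p_{2\eps^2}\|_{L_2(\T)}^2=-\eps^3\Delta p_{4\eps^2}(0)\\
 &=\frac1{32\sqrt\pi}\sum_{m\in\Z}\Big(1-\frac{m^2}{8\eps^2}\Big)e^{-m^2/(16\eps^2)}
 =2c^2+O(\eps).
\end{align*}
The triangle inequality in $L_2(\T)$ now yields
$(\eps^{3/2}q(x))^{1/2}=\sqrt2\,c\,|g(u^\eps(x))|+O(\eps^{1/4})$. Squaring proves the claim.
\end{proof}

\subsection{Convergence of the quadratic variation}

\begin{lemma}[Energy balance]\label{lem:balance}
Uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:balance}
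 \int_0^t\Big(\phi^2g'(v_r)^2,\ |Du^\eps_r|^2-\tfrac12\eps^{3/2}q_r\Big)\,dr=O(\eps^{3/4}).
\end{equation}
\end{lemma}

\begin{proof}
Define $F\in C^2(\R)$ by $F''=(g')^2$ and $F(0)=F'(0)=0$. Since $F''$ is bounded, $F(v)$ and
$F'(v)$ are $O(1)$. By \eqref{eq:v} and It\^o's formula, for each $x$ the process
\[
 Z_t(x):=F(v_t(x))-F(v_0(x))
 -\int_0^t\Big(F'(v_r)\Delta v_r+\tfrac12F''(v_r)q_r\Big)(x)\,dr
\]
is a continuous local martingale with quadratic variation
$\int_0^tF'(v_r(x))^2q_r(x)\,dr$. The latter is $O(\eps^{-3/2})$ by Lemma~\ref{lem:q}, so
$Z=O(\eps^{-3/4})$ by the BDG inequality.

In the definition of $Z$, substitute $F'(v)\Delta v=\Delta(F(v))-F''(v)|\nabla v|^2$ and
integrate in $x$ against $\eps^{3/2}\phi^2$. Since $\eps^{3/2}|\nabla v|^2=|Du^\eps|^2$, this
shows that the left-hand side of \eqref{eq:balance} equals
\[
 \eps^{3/2}\big(Z_t+F(v_0)-F(v_t),\,\phi^2\big)
 +\eps^{3/2}\int_0^t\big(F(v_r),\Delta(\phi^2)\big)\,dr .
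\]
The term containing $Z$ is $O(\eps^{3/4})$, and the others are $O(\eps^{3/2})$.
\end{proof}

\begin{corollary}\label{cor:bracket}
We have $\langle M^\phi(u^\eps)\rangle_t=Q^\phi_t(u^\eps)+O(\eps^{1/4})$.
\end{corollary}

\begin{proof}
Starting from \eqref{eq:bracket}, apply Lemmata~\ref{lem:chain}, \ref{lem:balance} and
\ref{lem:q}, in this order:
\begin{align*}
 \langle M^\phi(u^\eps)\rangle_t
 &=\int_0^t\big(\phi^2g'(v_r)^2,\,|Du^\eps_r|^2\big)\,dr+O(\eps^{1/4})\\
 &=\int_0^t\big(\phi^2g'(v_r)^2,\,\tfrac12\eps^{3/2}q_r\big)\,dr+O(\eps^{1/4})\\
 &=\int_0^t\big(\phi^2g'(v_r)^2,\,c^2g(u^\eps_r)^2\big)\,dr+O(\eps^{1/4}).
\end{align*}
Finally, $g'(v)=g'(u^\eps)+O(\eps^{1/4})$ by \eqref{eq:uv}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:tight}, it is enough to show that if $u^\eps\to w$ in law along a
sequence $\eps\to0$, then $w$ has the law of $u$. Clearly $w_0=\psi$, and by the same
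corollary $\sup|w|$ has moments of all orders.

Let $X$ be one of the functionals $M^\phi$ and $(M^\phi)^2-Q^\phi$. Let $s\le t$, and let $G$
be a bounded continuous function on $C([0,1]\times\T)$ that depends only on the restriction
of its argument to $[0,s]\times\T$. The processes $M^\phi(u^\eps)$ and
$M^\phi(u^\eps)^2-\langle M^\phi(u^\eps)\rangle$ are martingales, so
Corollary~\ref{cor:bracket} gives
\[
 \Big|\E\Big[G(u^\eps)\big(X_t(u^\eps)-X_s(u^\eps)\big)\Big]\Big|\lesssim\eps^{1/4}\sup|G| .
\]
The functional $G\,(X_t-X_s)$ is continuous on $C([0,1]\times\T)$ and grows at most
quadratically in the supremum norm. The moment bounds of Corollary~\ref{cor:tight} provide
uniform integrability, and in the limit we obtain $\E[G(w)(X_t(w)-X_s(w))]=0$. Thus, for every
$\phi\in C^\infty(\T)$, both $M^\phi(w)$ and $M^\phi(w)^2-Q^\phi(w)$ are martingales in the
filtration generated by $w$. By Lemma~\ref{lem:MP}, $w$ has the law of $u$.
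\end{proof}

\appendix
\section{Auxiliary lemma}

The passage from the martingale problem to the equation is standard, see for instance
\cite{KS}. We include the argument for completeness.

\begin{lemma}\label{lem:MP}
Let $w$ be a random element of $C([0,1]\times\T)$ with $w_0=\psi$ and $\E\sup|w|^2<\infty$.
Suppose that, for every $\phi\in C^\infty(\T)$, the processes $M^\phi(w)$ and
$M^\phi(w)^2-Q^\phi(w)$ given by \eqref{eq:MQ} are martingales in the filtration generated by
$w$. Then $w$ has the law of the solution of \eqref{eq:limit}.
\end{lemma}

\begin{proof}
By polarisation,
$\langle M^\phi(w),M^\chi(w)\rangle_t=\int_0^t(\phi\chi,\sigma(w_r)^2)\,dr$. The linear map
$\phi\mapsto M^\phi(w)$ therefore extends by continuity to $L_2(\T)$. It defines a continuous
orthogonal martingale measure $M(dx,dr)$ in the sense of \cite[Chapter~2]{Walsh}, with
intensity $\sigma(w_r(x))^2\,dx\,dr$. Enlarge the probability space and the filtration by an
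independent space-time white noise $\eta$, and set
\[
 W_t(\phi)=\int_0^t\int_\T\phi\,\frac{\mathbf 1_{\sigma(w_r)\ne0}}{\sigma(w_r)}\,M(dx,dr)
 +\int_0^t\int_\T\phi\,\mathbf 1_{\sigma(w_r)=0}\,\eta(dx,dr).
\]
These are continuous martingales with $\langle W(\phi),W(\chi)\rangle_t=t\,(\phi,\chi)$. By
L\'evy's characterisation, $\zeta=\partial_tW$ is a space-time white noise with respect to the
enlarged filtration. Moreover,
\[
 \int_0^t\int_\T\phi\,\sigma(w_r)\,\zeta(dx,dr)
 =\int_0^t\int_\T\phi\,\mathbf 1_{\sigma(w_r)\ne0}\,M(dx,dr)=M^\phi_t(w),
\]
since the intensity of $M$ vanishes on $\{\sigma(w)=0\}$. Hence $w$ satisfies the weak
formulation of \eqref{eq:limit} with $\zeta$ in place of $\xi$. By
Remark~\ref{rem:standard}, it is an It\^o solution and has the law of $u$.
\end{proof}

\end{document}
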